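# Curves of p-rank zero with more than $4g\sqrt{2g+1}$ automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve of genus $g$ and $p$-rank zero in odd characteristic, and let $G\le\operatorname{Aut}(X)$ fix no point. Tafazolian classified the pairs $(X,G)$ with $|G|>24g(g-1)$. We lower this threshold to the order $g^{3/2}$, and we show that for large $g$ the exact threshold is $4g\sqrt{2g+1}$. We also classify, with no hypothesis on $|G|$, the pairs for which the quotient by a Sylow $p$-subgroup is rational.

## 1. Results

Let $K$ be algebraically closed of characteristic $p>2$. A *pair* $(X,G)$ is a smooth projective curve $X/K$ of genus $g\ge2$ and $p$-rank zero, together with a group $G\le\operatorname{Aut}(X)$ that fixes no point and has order divisible by $p$. (If $p\nmid|G|$, then $|G|\le84(g-1)$.) Let $S$ be a Sylow $p$-subgroup of $G$.

Let $q$ be a power of $p$, and consider the following curves $C$ and functions $u$. In the last row $p=3$ and $q=3q_0^2\ge3$.

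| type | $C$ | $u$ | $d_C$ | group |
|---|---|---|---|---|
| linear | the $y$-line | $y^q-y$ | $q+1$ | $\mathrm{PGL}_2(q)$ |
| unitary | $z^q+z=y^{q+1}$ | $y^{q^2}-y$ | $q^2-q+1$ | $\mathrm{PGU}_3(q)$ |
| Ree | $y^q-y=v^{q_0}u,\ z^q-z=v^{2q_0}u$ | $v^q-v$ | $q-3q_0+1$ | ${}^2G_2(q)$ |

For $d\mid d_C$, let $X_d$ be the cover $x^d=u$ of $C$. The group in the last column lifts to a central extension $A\le\operatorname{Aut}(X_d)$ by $C_d$; see [T1, §8] and [Sk]. Let $A^\circ$ be the subgroup generated by the $p$-elements of $A$. A pair is **standard** if it is isomorphic to some $(X_d,G)$ with $A^\circ\le G\le A$.

### Previous results

The best classification I know is [T1, Theorem 1.1]: if $g\ge4$ and $|G|>24g(g-1)$, then the pair is standard or is $A_7$ acting on the Hermitian curve with $q=5$. It builds on the methods of Giulietti and Korchmáros [GK1] and on a group-theoretic theorem of Guralnick, Malmskog and Pries [GMP]. That threshold misses the Giulietti–Korchmáros and Skabelund curves themselves. Whether the classification extends to $|G|>\max\{84(g-1),2g^2\}$ is left open in [T1, Remark 1.4].

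Curves with $X/S$ rational are Harbater–Katz–Gabber curves. Among these, the case of solvable $G$ is treated in [BCPS]. The curves are determined for $|S|>pg/(p-1)$ in [GK2] and for $|S|>g$ in [T2].

### New results

**Theorem 1.** *A pair is standard if and only if $X/S$ is rational.*

Let $M$ be the kernel of the action of $G$ on its Sylow $p$-subgroups. With $q$ a power of $p$, we say that $G$ has

- *linear type* if $G/M$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q\ge5$;
- *unitary type* if $G/M$ is $\mathrm{PSU}_3(q)$ or $\mathrm{PGU}_3(q)$;
- *Ree type* if $G/M$ is ${}^2G_2(q)$.

**Theorem 2.** *Let $(X,G)$ be a nonstandard pair, of any genus.*

(a) *In linear type, $|G|\le4g\sqrt{2g+1}$.*

(b) *In unitary type, $|G|\le(38g)^{16/11}$.*

(c) *In Ree type, $|G|\le(34g)^{49/33}$.*

(d) *In all other cases $S$ is cyclic and $|G|\le864(g-1)(\log_2|G|)^2$.*

Both $16/11$ and $49/33$ are less than $3/2$.

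**Theorem 3.** *A pair is standard under each of the following hypotheses.*

(i) *$|G|>10^6g^{3/2}$.*

(ii) *$|G|>4g\sqrt{2g+1}$ and $g\ge g_0$, where one may take $g_0=10^{101}$.*

(iii) *$|G|>2g^2$, and either $S$ is noncyclic or $g\ge10^6$.*

*The threshold in (ii) is exact for every odd $p$. The nonstandard pairs with $g\ge g_0$ and $|G|=4g\sqrt{2g+1}$ are precisely the curves $y^2=x^{q^2}-x$ with $G$ the preimage of $\mathrm{PGL}_2(q)$.*

*Moreover, for every odd $p$ there are $c_p>0$ and infinitely many pairs $(X,\operatorname{Aut}X)$ such that $|\operatorname{Aut}X|\ge c_pg^{3/2}$ and $X$ is none of the curves $X_d$.*

Thus the exponent $3/2$ is optimal, even if one asks only for the list of curves. Part (iii) answers the question of [T1] in every genus when $S$ is noncyclic, which is the setting of the quadratic reduction there. For cyclic $S$ and $g<10^6$ we do not settle it. The $A_7$ example shows that (ii) needs some lower bound on $g$; we have not tried to make $g_0$ small.

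The main new ingredients are a gap theorem for the genus of $X/S$ (§5) and a rigidity argument that needs no size hypothesis (§6). Like [T1], we use the classification of finite simple groups.

## 2. Preliminaries

We use three known facts.

**(F1)** [GK1], [T1, §2.2]. The group $S$ fixes one point $P$ and acts freely elsewhere. We have $B:=G_P=N_G(S)=S\rtimes T$, with $T$ cyclic of order prime to $p$. The orbit $\Omega=GP$ is the only wild orbit, and it is in bijection with the set of Sylow $p$-subgroups.

Put $s=|S|$, $m=|T|$, $n=|\Omega|\ge s+1$, $r=|M|$ and $h=g(X/S)$. Note that $M\le T$ and that $M$ centralizes $S$.

**(F2)** [GMP, Theorem 3.16], in the form of [T1, Proposition 4.1] and the paragraph after it. If $S$ is noncyclic, then $G$ has linear, unitary or Ree type. In these three types the action on $\Omega$ is the natural one, and $n=s+1$.

**(F3)** [Se, Ch. IV]. The lower ramification groups at $P$ satisfy $[S_i,S_k]\le S_{i+k+1}$ for $i,k\ge1$. The group $T$ acts on $S_i/S_{i+1}\subset K$ by the $i$-th power of a faithful character.

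Let $j_1<j_2<\cdots$ be the lower jumps, and put $D=\sum_{i\ge1}(|S_i|-1)$. By (F3), $m$ divides $j_1(|S/S_{j_1+1}|-1)$. In particular $m\le D$.

Riemann–Hurwitz for $S$ and for $G$ gives
$$2g=2sh+D-s+1\ge2sh,\tag{1}$$
$$2g-2=n(D-1)-\varepsilon|G|.\tag{2}$$
Here $\varepsilon=1-2g(X/G)-\sum(1-1/e_i)$, and the $e_i$ are the stabilizer orders of the tame short orbits. Thus either $\varepsilon\le0$, or $X/G$ is rational and $\varepsilon=1/e$. In the second case $e$ is the stabilizer order of the only tame short orbit, and $e=1$ if there is none.

Suppose $n=s+1$. Then (1) and (2) give
$$2h=D-\varepsilon nm.\tag{3}$$
The group $T$ fixes the two points of $X/S$ below $\Omega$, so
$$2h=2m\,g(X/B)+m\sum(1-1/k_i),\tag{4}$$
where the $k_i$ are the stabilizer orders of the short $B$-orbits outside $\Omega$. In particular, $h>0$ implies $m\le4h$.

If $S$ is cyclic with $s\ge p^2$, the standard inequality $j_2\ge(p^2-p+1)j_1$ (see [T1, §2.1]) gives
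$$D\ge j_1(s-1)+(j_2-j_1)(s/p-1)\ge j_1\big((p-1)(s+1)+s-p^2\big).\tag{5}$$

## 3. Linear type and cyclic Sylow subgroups

**Proposition 4.** *If $G$ has linear type and $h>0$, then $|G|\le4g\sqrt{2g+1}$. Equality forces $X$ to be $y^2=x^{q^2}-x$, with $G$ the preimage of $\mathrm{PGL}_2(q)$.*

*Proof.* We have $|G|=q(q+1)m$ and $m\ge(q-1)/2$. If $2h\ge m$, then $2g\ge qm\ge q(q-1)/2$. Hence $|G|\le2g(q+1)<4g\sqrt{2g+1}$.

Suppose $0<2h<m$. By (4), $B$ has exactly one short orbit outside $\Omega$. Let $R$ be a point of it. The $B$-orbits in $GR$ correspond to the orbits of the cyclic group $G_R$ on $\Omega$, with the same stabilizer orders.

If $G_R\cap M=1$, a nontrivial element of $G_R\cap B$ has exactly two fixed points on $\mathbb P^1(K)$, both in $\Omega=\mathbb P^1(\mathbb F_q)$. The cyclic group $G_R$ fixes both. This gives two short $B$-orbits, a contradiction.

So $G_R\cap M\ne1$. Then every $B$-orbit in $GR$ is short, and $G_R$ is transitive on $\Omega$. A $(q+1)$-cycle is odd, so $G/M=\mathrm{PGL}_2(q)$ and $m=r(q-1)\ge2(q-1)$. Now (1) gives
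$$2g\ge qm/2+m-(q-1)\ge m(q+1)/2\ge q^2-1.$$
Hence $|G|\le4gq\le4g\sqrt{2g+1}$.

Equality forces $r=2$ and $2g=q^2-1$. Then $M$ fixes the $(q+1)+(q^2-q)=2g+2$ points of $\Omega\cup GR$. So $X$ is hyperelliptic. Its branch locus is the union of the two short orbits of $\mathrm{PGL}_2(q)$, which is $\mathbb P^1(\mathbb F_{q^2})$. ∎

**Proposition 5.** *If $S$ is cyclic and $G$ does not have linear type, then $|G|\le864(g-1)(\log_2|G|)^2$.*

*Proof.* Let $S_*\le S$ have order $p$, and let $\nu$ be the order of the automorphism group induced on it by $T$. By (F3), $\nu=m/\gcd(m,j_1)$. Thus $m\le j_1\nu$, and $\nu\mid p-1$. Put $\mathcal R=|G|/(2g-2)$. It suffices to prove that $\mathcal R\le48\nu^2$ and that $\nu\le3\log_2|G|$.

*The bound on $\mathcal R$.* By (2), $1/\mathcal R=(D-1)/(sm)-\varepsilon$. If $\varepsilon\le0$, then $D-1\ge j_1(s-2)$ gives $\mathcal R\le3\nu$. So let $\varepsilon=1/e$.

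If $s\ge p^2$, then (5) gives
$$1/\mathcal R\ge\big(p-1-\nu+(p-2)/p^2\big)/\nu.$$
Thus $\mathcal R\le1$ if $\nu<p-1$, and $\mathcal R\le2p^2\le5\nu^2$ if $\nu=p-1$.

If $s=p$, put $k=(p-1)/\nu$. The number $w=D/m$ is an integer divisible by $k$. With $a=ew-p$ we have
$$\frac1{\mathcal R}=\frac1{pe}\Big(a-\frac{p+a}{j_1(p-1)}\Big).$$
So $a\ge1$ and $aj_1\ge2$, and $a\ge4$ if $p=3$ and $j_1=1$. These conditions imply that the bracket is at least $a/8$. Since $k\mid a+1$, we have $a\ge k/2$. Also $p\le\frac32k\nu$. Therefore
$$\mathcal R\le8\,\frac pw\Big(\frac pa+1\Big)\le12\nu(3\nu+1)\le48\nu^2.$$

*The bound on $\nu$.* Let $N=O_{p'}(G)$. Suppose first that $S_*$ does not centralize $N$. By coprime action, it normalizes but does not centralize some Sylow subgroup $U$ of $N$, and $B=C_N(S_*)N_B(U)$. A generator of $S_*$ has a nontrivial eigenvalue on $U/\Phi(U)$. Conjugation by $N_B(U)$ shows that it has at least $\nu$ distinct eigenvalues. Hence $|G|\ge2^\nu$.

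Suppose now that $S_*$ centralizes $N$. Then $N\le B$, so $N=M$. Every minimal normal subgroup of $G/M$ contains the image of $S_*$, which is not normal. Since $S$ is cyclic, $G/M$ is almost simple. Let $L$ be its socle.

If $L$ is alternating, sporadic or the Tits group, the known orders give $\nu\le p-1\le3\log_2|L|$. If $L$ has Lie type in characteristic $p$, then $L=\mathrm{PSL}_2(p)$, which is excluded. (We regard ${}^2G_2(3)'$ as $\mathrm{PSL}_2(8)$.)

Finally, let $L$ have Lie type in characteristic $\ell\ne p$. Let the ambient adjoint group have $N_+$ positive roots, and let $\ell^{fN_+}$ be the order of a Sylow $\ell$-subgroup of $L$. Then $|L|\ge\ell^{2fN_+}$, and the elements of $\operatorname{Aut}(L)/\operatorname{Inndiag}(L)$ have order at most $3f$ [GLS, §2.5]. So some inner-diagonal element induces an automorphism of $S_*$ of order at least $\nu/(3f)$. A generator of $S_*$ has between $1$ and $2N_+$ nontrivial eigenvalues on the Lie algebra, and this automorphism permutes them freely. Hence $\nu\le6fN_+\le3\log_2|L|$. ∎

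## 4. Three local lemmas

Let $F_1/F_0$ be a Galois extension with $F_0=K((1/x))$ and $F_1=K((\varpi))$. Assume that its group $V$ is a $p$-group with a single jump $j$. Write $\operatorname{pol}$ for the pole order in $F_1$, and put $\partial=x\,d/dx$. The derivation $\partial$ commutes with $V$. The formula for the different gives
$$\operatorname{pol}(\partial f)\le\operatorname{pol}(f)+(|V|-1)j,\quad\text{with equality if }p\nmid\operatorname{pol}(f).\tag{6}$$

Put $\wp f=f^p-f$. An Artin–Schreier class has a unique *reduced* representative: a polynomial in the inverse uniformizer whose exponents are prime to $p$. Its pole order is the conductor of the class. Integral elements lie in the image of $\wp$.

**Lemma 6.** *Let $w\in F_1$, and suppose that the $p$-part $\rho$ of $\operatorname{pol}(w)$ is less than $|V|$. Then $\operatorname{pol}(\sigma w-w)\ge\operatorname{pol}(w)-\rho j$ for some $\sigma\in V$.*

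*Proof.* Write $w=\sum a_l\varpi^l$ and $\sigma\varpi=\varpi(1+\varpi^jY_\sigma)$. The $Y_\sigma$ have $|V|$ distinct residues. We have
$$\sigma w-w=\sum_{k\ge1}w_k\varpi^{jk}Y_\sigma^k,\qquad w_k=\sum_l\binom lk a_l\varpi^l.$$
Here $\operatorname{pol}(w_k)\le\operatorname{pol}(w)$, with equality for $k=\rho$ by Lucas' theorem. So the largest pole order of the coefficients $w_k\varpi^{jk}$ is at least $\operatorname{pol}(w)-\rho j$, and it is attained only for $k\le\rho$. The leading terms form a nonzero polynomial of degree less than $|V|$. It cannot vanish at all the residues. ∎

In the next two lemmas, $L/F_0$ is Galois with a nonabelian group $\Gamma$ of exponent $p$, and it has exactly two jumps $j_1<j_2$. Put $Z=\Gamma_{j_2}$, which is central, and put $F_1=L^Z$ and $V=\Gamma/Z$.

**Lemma 7.** *There is a power $k$ of $p$ such that $k^2\ge|V|$, $k\mid j_2-j_1$ and $j_2\ge(k+1)j_1$.*

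*Proof.* Choose $\chi\in\operatorname{Hom}(Z,\mathbb F_p)$ nonzero on $\Gamma'$. Let $J/Z\subset V$ be maximal isotropic for the form $\chi([\cdot,\cdot])$, and put $k=|J/Z|$. Then $k^2\ge|V|$, and $\chi$ extends to a homomorphism $J\to\mathbb F_p$.

Its conductor over $L^J$ is the integer $c=j_1+(j_2-j_1)/k$. Let $f$ be its reduced representative. For $\sigma\notin J$, the character $\sigma\chi-\chi$ of $J/Z$ is nonzero, so it has conductor $j_1$. It is represented by $\sigma f-f$, whose pole order is at most $c-j_1$. Hence $j_1\le(j_2-j_1)/k$. ∎

For $\alpha\in\operatorname{Hom}(V,\mathbb F_p)$, let $f_\alpha\in K[x]$ be its reduced representative, so that $\deg f_\alpha\le j_1$. The next lemma is a form of Abrashkin's conductor formula in nilpotency class two [Ab]. We give a direct proof.

**Lemma 8.** *Put $\Pi=j_2+(|V|-1)j_1$. For each nonzero $\chi\in\operatorname{Hom}(Z,\mathbb F_p)$ there is $w_\chi\in F_1$ with*
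$$\operatorname{pol}(w_\chi)=\Pi,\qquad\sigma w_\chi-w_\chi=\partial f_{\chi([\cdot,\sigma])}\quad(\sigma\in V).$$
*If $p|V|$ divides $\Pi$, then $\Pi\le2|V|j_1$.*

*Proof.* Choose coordinates $\sigma_k$ on $V$, and elements $y_k\in F_1$ with $\sigma y_k=y_k+\sigma_k$ and $\wp y_k=f_k$ reduced. Write $\frac12\chi([\sigma,\tau])=\sum c_{kl}\sigma_k\tau_l$. Since $\Gamma$ has odd exponent $p$, the character $\chi$ extends to a function on $\Gamma$ satisfying
$$\hat\chi(\sigma\tau)=\hat\chi(\sigma)+\hat\chi(\tau)+\sum c_{kl}\sigma_k\tau_l.$$
By Hilbert 90 there is $z\in L$ with $\sigma z-z=\hat\chi(\sigma)+\sum c_{kl}y_k\sigma_l$. Over $F_1$, the character $\chi$ is therefore represented by
$$\wp z=\sum c_{kl}f_ky_l+f_0,\qquad f_0\in F_0.$$
We may take $f_0$ reduced. Put
$$w_\chi=\sum c_{kl}\,(y_l\,\partial f_k-y_k^p\,\partial f_l)+\partial f_0.$$
This has the required transformation rule. The sum has pole order at most $2|V|j_1$. So either $\deg f_0\le2j_1$ and $\operatorname{pol}(w_\chi)\le2|V|j_1$, or $\operatorname{pol}(w_\chi)=|V|\deg f_0$ with $p\nmid\deg f_0$. It remains to show that $c:=\operatorname{pol}(w_\chi)-(|V|-1)j_1$ equals $j_2$.

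Put $N=\max(c,j_2)-1>j_1$. Let $\phi$ be the automorphism $\varpi\mapsto\varpi(1+\varpi^N)$ of $F_1$, and put $\Delta=\phi-1$. By Weierstrass preparation, $\Delta(1/x)$ is a unit times $\prod_{\sigma\in V}(\phi\varpi-\sigma\varpi)$. Hence $\xi=\Delta x/x$ has valuation $N+(|V|-1)j_1>|V|j_1$.

It follows that all the $\Delta f_k$ with $k\ne0$ are integral, and so are the $\Delta y_k$. Modulo $\wp F_1$ we have $f_k\Delta y_l\equiv-y_k^p\Delta f_l$. Therefore
$$\Delta(\wp z)\equiv\sum c_{kl}(y_l\Delta f_k-y_k^p\Delta f_l)+\Delta f_0\equiv\xi w_\chi.$$
The last step is Taylor expansion; the error terms are integral because $\xi^2x^{2j_1}$ and $\xi^2f_0$ are.

Now $\operatorname{pol}(\xi w_\chi)=c-N\le1$, so this class is nonzero exactly when $c=N+1$. Computing instead with the reduced representative of $\chi$, we see that it is nonzero exactly when $j_2=N+1$. Hence $c=j_2$. ∎

## 5. A gap theorem

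Write $\mu=\gcd(3,q+1)$. In the Ree case write $\theta=3q_0$, so that $\theta^2=3q$.

A *simple action* is a faithful action of one of the following groups on a curve $X$ of any genus, such that $S$ fixes a point and acts freely elsewhere. Formulas (1)–(4) apply to such actions.

| $G$ | $s$ | $m$ | $e_0$ |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$, $q\ge5$ | $q$ | $(q-1)/2$ | $(q+1)/2$ |
| $\mathrm{PSU}_3(q)$ | $q^3$ | $(q^2-1)/\mu$ | $(q^2-q+1)/\mu$ |
| ${}^2G_2(q)$, $q\ge27$ | $q^3$ | $q-1$ | $q+1-\theta$ |

The last column defines $e_0$. In each row $\gcd(e_0,m)=1$.

**Proposition 9.** *Consider a simple action, and put $H=2h/m$. Suppose that $H=0$ in the linear case, that $H\le\sqrt q/6$ in the unitary case, or that $H\le q^{5/7}/16$ in the Ree case. Then $h=0$, $\varepsilon=1/e$ and $ej_1=e_0$.*

In the linear case $T$ is irreducible on $S$. So $D=(q-1)j_1$, and the claim follows from (3). The rest of this section treats the other two cases.

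### 5.1. Common numerical relations

In the unitary case, $S$ consists of the matrices
$$U(\alpha,\gamma)=\begin{pmatrix}1&\alpha^q&\gamma\\0&1&\alpha\\0&0&1\end{pmatrix},\qquad\alpha,\gamma\in\mathbb F_{q^2},\quad\gamma^q+\gamma=\alpha^{q+1}.$$
Its centre is $Z=\{\alpha=0\}$, and $T$ scales $\alpha,\gamma$ with weights $1,\ q+1$.

In the Ree case, $S$ consists of the maps
$$(v,y,z)\mapsto(v+\alpha,\ y+\alpha^{q_0}v+\beta,\ z-\alpha^{q_0}y+\alpha^{2q_0}v+\gamma),\qquad\alpha,\beta,\gamma\in\mathbb F_q.$$
Here $S'=\{\alpha=0\}$ is elementary abelian, $Z=\{\alpha=\beta=0\}$, and $S/Z$ is nonabelian of exponent $3$. The group $T$ scales $\alpha,\beta,\gamma$ with weights $1,\ q_0+1,\ 2q_0+1$. Conjugation on $S'$ adds $\pm\alpha^{q_0}\beta$ to $\gamma$. See [T1, §7].

In both cases $T$ is irreducible on the factors of the lower central series. By (F3), that series is the ramification filtration. We apply §4 to the completions $F_0\subset F_1$ of $K(X/S)\subset K(X/S')$ at $P$, choosing $x$ and $\varpi$ to be $T$-eigenvectors. An eigenvector of pole order $k$ then has character $\psi^k$, for a fixed faithful character $\psi$ of $T$.

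We define positive integers $a\le b$ with $D/m=a+qb$.

*Unitary case.* Put
$$a=\mu j_1,\qquad b=\frac{\mu\big(j_2+(q^2-1)j_1\big)}{q(q+1)}.$$
By (F3), $q+1\mid\mu j_2$. By Lemma 7, $q\mid j_2-j_1$ and $j_2\ge(q+1)j_1$. So $b$ is an integer and $b\ge a$.

*Ree case.* The characters of $S'$ that are nontrivial on $Z$ have conductor $c=j_2+(j_3-j_2)/q$ over $F_1$. The other nontrivial characters have conductor $j_2$. Put
$$a=qj_1+j_2,\qquad b=c+(q-1)j_1.$$
Considering $\sigma\chi-\chi$ as in Lemma 7 gives $j_2\le c-j_1$, that is, $a\le b$. Lemma 7 applied to $S/Z$ gives $j_2\ge(\theta+1)j_1$, so
$$a\ge(q+\theta+1)j_1.\tag{7}$$

If $\varepsilon\le0$, then (3) gives $H\ge q+1$, contrary to hypothesis. So $\varepsilon=1/e$, and (3) reads $e(a+qb)=q^3+1+E$, where $E=eH$. Put $\delta=b-a\ge0$, and define the integer $\pi$ by the first of the following identities. The other two follow from it.
$$eb=q^2-q+\pi,\qquad ea=q^2+1-q\pi+E,\qquad E+e\delta=(q+1)(\pi-1).\tag{8}$$
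Thus $\pi\ge1$, and $\pi=1$ implies $h=\delta=0$. The main task is to prove that $\pi=1$.

Let $\pi_0$ be the $p$-part of $\pi$. If $q\nmid\pi$, it is also the $p$-part of $b$. We record a consequence of (8).

**(∗)** *Suppose $\pi>1$ and $E\le q(\pi-1)/2$. Then $ea<q^2-q+1$ and $\pi<2q$. If also $q\mid\pi$, then $e=1$, $b=q^2$ and $a=1+H$.*

Indeed, $0<ea\le q^2-q+1-q(\pi-1)/2$. If $\pi=q$, then $eb=q^2$, while $p\nmid e$.

### 5.2. The unitary case

**Step 1.** *If $q\nmid\pi$, there is an integer $k\ge0$ with*
$$\delta\le(q-1)k,\qquad b+q(q-1)k\le\pi_0a.\tag{9}$$
*In particular, $(q+1)\delta\le(\pi_0-1)a$.*

In Lemma 8, $\Pi=q(q+1)b/\mu$ has $p$-part $q\pi_0<q^2$. Extend $\chi\mapsto w_\chi$ (from a basis) and $\alpha\mapsto f_\alpha$ by $K$-linearity. Some $T$-eigenvector $\chi\in\operatorname{Hom}(Z,K)$ has $\operatorname{pol}(w_\chi)=\Pi$.

The transformation rule determines $w_\chi$ modulo $F_0$. So all eigencomponents of $w_\chi$, except the one with the character of $\chi$, lie in $F_0$. Since $q^2\nmid\Pi$, we may discard them. Thus $\chi$ has character $\psi^\Pi$.

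The function $\chi([\cdot,\sigma])$ is a combination of two eigenvectors $\alpha^{p^l}$ and $\alpha^{qp^l}$. The character of $\chi$ is the $(q+1)$-st power of the character of either. So every exponent $i'$ occurring in $f_{\chi([\cdot,\sigma])}$ satisfies $(q+1)i'\equiv\Pi\pmod m$ and $i'\le j_1$. By Lemma 6, some such exponent satisfies $q^2i'\ge\Pi-q\pi_0j_1$.

For $i=\mu i'$, these conditions say that $i\equiv b\pmod{q-1}$, that $i\le a$, and that $(q+1)b-qi\le\pi_0a$. Writing $i=b-(q-1)k$ gives (9).

**Step 2.** *$\pi\ne q-1$.*

Otherwise $\pi_0=1$, so $\delta=0$ and $ej_1=m$. Since $T$ is faithful on $S/Z$, we have $\gcd(j_1,m)=1$. Hence $(j_1,j_2,e)=(1,q+1,m)$.

Take a coordinate on $X/G$ with its pole at the wild branch point and its zero at the tame one, and adjoin its $m$-th root $x$. Since $G$ is perfect, we obtain a connected $G$-cover $Y\to\mathbb P^1_x$. By Abhyankar's lemma it is étale over $\mathbb A^1$. Its completion above $\infty$ is the $S$-extension $L/F_0$, where $L$ is the completion of $K(X)$ at $P$.

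By Hilbert 90 there is a matrix $\Lambda=U(y,z)$, with $y,z\in L$, such that applying $\sigma\in S$ to its entries gives $\sigma^{-1}\Lambda$. Both $y^{q^2}-y$ and $z^q+z-y^{q+1}$ lie in $F_0$. We may normalize them as
$$y^{q^2}-y=\sum_{\rho<q^2}\phi_\rho^{\,\rho},\qquad z^q+z-y^{q+1}=\sum_{\rho<q}\omega_\rho^{\,\rho},$$
where $\rho$ runs over powers of $p$ and $\phi_\rho,\omega_\rho\in K[x]$ are reduced. By linear independence of the Frobenius powers, the largest conductor of an additive extension with such a right side is the largest degree of these reduced polynomials.

So the $\phi_\rho$ have degree at most one. By $T$-equivariance only one of them is nonzero. After a Frobenius twist of the matrix representation, we may assume that $y^{q^2}-y$ is a multiple of $x$. Then $y$ has pole order $q$ in $L$.

The Hermitian extension of $F_0$ given by $z_0^q+z_0=y^{q+1}$ has the same jumps as $L/F_0$. So their compositum has upper jumps at most $1+1/q$. Applying this to $z-z_0$ shows that the $\omega_\rho$ have degree at most one. Hence the entries of $\Lambda$ and $\Lambda^{-1}$ have pole order at most $\max(q^2+q,\,q^3/p)\le q^3/2$ in $L$.

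Let $G$ act on $M_3(K)$ by conjugation. Let $\mathcal E$ be the rank $9$ bundle on $\mathbb P^1_x$ of $G$-invariant sections of $M_3(K)\otimes\mathcal O_Y$. By Schur's lemma, $h^0(\mathcal E)=1$.

For every constant matrix $J$, the matrix $x^{-1}\Lambda J\Lambda^{-1}$ is a formal section of $\mathcal E$ at $\infty$. The factor $x^{-1}$ is unnecessary when $J$ is the identity or the elementary matrix $E_{13}$. So the determinant of $\mathcal E\otimes\mathcal O_Y\to M_3(K)\otimes\mathcal O_Y$ vanishes to order at most $7q^3$ at each of the $|G|/q^3$ points above $\infty$. It vanishes nowhere else. Thus $\deg\mathcal E\ge-7$, and Riemann–Roch gives $h^0(\mathcal E)\ge2$. This is a contradiction.

**Step 3.** *$\pi=1$.*

Suppose $\pi>1$. As the order of a semisimple element, $e$ divides $q^2-q+1$ or $q^2-1$. In the first case $e\mid\pi-1$. In the second case $e$ divides the nonzero integer $\pi+1-q$, and hence also divides $\pi(\pi+2)$.

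So either $e\le\pi-1$, or $e^2\le q\pi(\pi+2)\le8q(\pi-1)^2$. The hypothesis on $H$ now gives $E<q(\pi-1)/2$, and (∗) applies.

If $q\mid\pi$, then $b=q^2$, and the last assertion of Lemma 8 gives $1+H=a\ge q(q+1)/2$. This is false, so $q\nmid\pi$.

By (8), $e\delta>q(\pi-1)/2$. Together with Step 1 and $ea<q^2$, this gives $\pi-1<2(\pi_0-1)$. Hence $\pi=\pi_0$. Since $p\nmid e$, it follows that $e$ divides $\pi-1$ or $\pi+2$.

Put $\eta=\pi-1-ek$. If $\eta\le0$, then (9) gives
$$\pi ea\ge q^2-q+\pi+q(q-1)(\pi-1)=\pi(q^2-q+1),$$
contradicting (∗). So $\eta\ge1$. Since $e$ divides $\eta$ or $\eta+3$, we have $e\le4\eta$. By (8) and (9),
$$E\ge(q+1)(\pi-1)-(q-1)ek\ge(q-1)\eta.$$
Thus $H\ge(q-1)/4>\sqrt q/6$, a contradiction.

Hence $\pi=1$, $h=0$ and $e\mu j_1=q^2-q+1$, as required.

### 5.3. The Ree case

Write $j=j_1$. Congruences are modulo $q-1$ unless stated otherwise. Note that $e_0\equiv2-\theta$ and $ec\equiv eb\equiv\pi$.

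**Step 1.** *We have $ej\equiv\rho\pi e_0$ for some power $\rho$ of $3$. If $q\nmid\pi$, then one of the following holds.*

(A) *There is an integer $I$ with $j+\delta\le I\le\pi_0j$ and $eI\equiv\pi e_0$.*

(B) *$2(c-j)\le3(\pi_0-1)j$.*

For $\chi\in\operatorname{Hom}(S',\mathbb F_3)$, let $f_\chi\in F_1$ be its reduced representative. The element $\sigma f_\chi-f_\chi-f_{\sigma\chi-\chi}$ has pole order at most $c-j$, and it equals $\wp\eta$ for some $\eta\in F_1$. So $\operatorname{pol}(\eta)\le(c-j)/3$. Since $\partial\wp\eta=-\partial\eta$, (6) gives
$$\operatorname{pol}\big(\sigma\partial f_\chi-\partial f_\chi-\partial f_{\sigma\chi-\chi}\big)\le(c-j)/3+(q-1)j.\tag{10}$$
Extend $\chi\mapsto f_\chi$ by $K$-linearity. This map is $T$-equivariant, and (10) persists.

Choose an eigenvector $\chi$ with $\operatorname{pol}(f_\chi)=c$. Up to a scalar, $\chi=\gamma^{3^l}$, and then $\sigma\chi-\chi$ is a multiple of $\beta^{3^l}$. Let $\psi^w$ be the character of $\alpha^{3^l}$. Then $c\equiv(2q_0+1)w$, so $e_0c\equiv q_0w$. By (F3), $j$ is congruent to $w$ times a power of $3$. This proves the first assertion.

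By (6), $\operatorname{pol}(\partial f_\chi)=b$. Apply Lemma 6 to $\partial f_\chi$ and compare with (10). One possibility is $(c-j)/3\ge c-\pi_0j$, which is (B). Otherwise some $f_{\sigma\chi-\chi}\ne0$ has pole order $c^*\ge c-\pi_0j$. Then $c^*\le j_2$ and $c^*\equiv(q_0+1)w$. So $I=c-c^*\equiv q_0w\equiv e_0c$ satisfies (A).

**Step 2.** *If $\pi=1$, then $ej=e_0$.*

Here (B) is impossible, and (A) gives $I=j$ and $ej\equiv e_0$. By (7) and (8), $0<ej\le e_0<q-1$. So $ej=e_0$.

From now on we suppose $\pi>1$ and derive a contradiction.

**Step 3.** *$\pi$ is a power of $3$, $\pi\le q/3$, and $ej<e_0$.*

The order $e$ divides $q-1$, $q+1$ or $q^2-q+1$. Accordingly it divides $\pi$, $\pi+2$ or $\pi-1$. So $e\le4(\pi-1)$ and $E\le q(\pi-1)/4$.

Now (∗) and (7) give $ej<e_0$. They also give $q\nmid\pi$, because $a>q>1+H$. In both (A) and (B) we have $\delta\le\frac32(\pi_0-1)j$. Hence
$$\tfrac34q(\pi-1)\le e\delta\le\tfrac32(\pi_0-1)q,$$
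which forces $\pi=\pi_0$.

**Step 4.** *$E\ge2q/3$.*

In case (A), (8) gives $E\ge(q+1)(\pi-1)+ej-eI$. Using $I\le\pi j$ and $\pi\ge3$, we get $E\ge2(q+1-ej)$. On the other hand, $eI<\pi e_0$ and $eI\equiv\pi e_0$, so $eI\le\pi e_0-(q-1)$. This gives $E\ge\pi\theta+ej-2>ej$. The two estimates together give $3E\ge2q$.

In case (B), substituting $c-j=b-qj$ gives
$$2q(q-1)<2eb\le(2q+3\pi-3)\,ej.\tag{11}$$
By Steps 1 and 3, $ej$ is the least positive residue of $e_0$ times a power of $3$. These residues are
$$q-1-\rho(\theta-2)\quad(\rho<q_0)\qquad\text{and}\qquad\rho(2q_0-1)\quad(\rho\le q_0),$$
with $\rho$ a power of $3$. Those of the second kind are less than $2q/3$, which contradicts (11) because $3\pi\le q$. So $ej=q-1-\rho(\theta-2)$.

If $3\pi\le\rho\theta$, then (11) fails again, because $\theta<2(\theta-2)$. Hence $\pi\ge\rho\theta$. Since $a>(q+1)j$, (8) gives
$$E>(q+1)ej-q^2-1+q\rho\theta=\rho(2q+2-\theta)-2\ge q.$$

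**Step 5.** *$e\le9q^{2/7}$.*

Write $q=3^f$ and $\pi=3^\nu$, with $0<\nu<f$. We may assume $e>1$. Then $e\nmid\pi$, so $e\nmid q-1$.

Suppose that $e$ divides $q^2-q+1$ and $\pi-1$. Then $q$ has order $6$ modulo $e$. So the order of $3$ modulo $e$ is $6f'$, where $f'\mid f$ and $f/f'$ is prime to $6$. Since $6f'\le\nu<f$, we have $f/f'\ge7$. Also $q\equiv3^{\pm f'}\pmod e$. Hence $e$ divides $3^{2f'}-3^{f'}+1<q^{2/7}$.

Suppose that $e$ divides $q+1$ and $\pi+2$. By Dirichlet's approximation theorem there are integers $1\le k\le3$ and $l$ such that $i=k\nu-lf$ satisfies $|i|\le f/4$. Then $3^i\equiv\pm2^k\pmod e$. So $e$ divides a nonzero integer of absolute value at most $8q^{1/4}+1$.

Steps 4 and 5 give $H=E/e\ge\frac2{27}q^{5/7}>q^{5/7}/16$. This contradiction proves Proposition 9. ∎

## 6. Rational Sylow quotients

**Proposition 10.** *Consider a simple action with $h=0$, and put $t=j_1$. Let $x$ be a coordinate on $X/S$ with divisor $\Omega-nP$ on $X$. After twisting the action on $C$ by a field automorphism of $G$ and scaling $x$, there is an $S$-equivariant embedding $K(C)\subset K(X)$ with $u=x^t$.*

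*Proof.* By Proposition 9, $et=e_0$. The curve $C$ also carries a simple action with $h=0$, and there $t=1$. Let $Q$ be the second fixed point of $T$ in $\Omega$; on $C$ it is the origin.

We construct the same $G$-module of sections on both curves. This uses the idea, from the Curtis–Richen theory of modular representations of split BN-pairs, that such a module is determined by a character of $T$.

*The module.* We have $\operatorname{div}(dx)=(2g-2)P$. So (1) and (3) give $\omega_X(\Omega)\cong\mathcal O((nm/e)P)$. Also $\mathcal O(\Omega)\cong\mathcal O(nP)$. Choose integers $k,l$ with $km+le=1$. The line bundle
$$\mathcal L=\omega_X(\Omega)^{\otimes k}\otimes\mathcal O(\Omega)^{\otimes l}$$
is $G$-linearized and is isomorphic to $\mathcal O(NP)$, where $N=n/e$.

Let $\tau_X$ and $\lambda_X$ be the characters of $T$ on the fibres at $P$ of $\mathcal O(\Omega)$ and $\mathcal L$. The residue trivializes the fibre of $\omega_X(\Omega)$. Hence $\lambda_X^e=\tau_X$.

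By (F3), both $\tau_X^t$ and $\tau_C$ are eigencharacters of $T$ on $\operatorname{Hom}(S/S',K)$. These are all conjugate under Frobenius, so after a twist we may assume $\tau_C=\tau_X^t$. Then $\lambda_C^{e_0}=\lambda_X^{e_0}$. Since $\gcd(e_0,m)=1$, we get $\lambda_C=\lambda_X=:\lambda$.

For $R\in\Omega$, let $s_R$ be a section of $\mathcal L$ with divisor $NR$. Let $W_X$ be the span of these sections. The sections in $W_X$ that vanish at $P$ are spanned by $s_P$ and the $\sigma s_Q-s_Q$ with $\sigma\in S$. All of these vanish at $P$ to order at least $t$. By transitivity, a section in $W_X$ that vanishes at any point of $\Omega$ vanishes there to order at least $t$.

Since $N<nt$, restriction embeds $W_X$ in $\mathcal L|_\Omega=\operatorname{Ind}_B^G\lambda$. The image is generated by the unique $S$-fixed line supported on $\Omega\setminus\{P\}$. So it depends only on $\lambda$, and $W_C\cong W_X$.

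Divide by $s_P$, and put $\mathcal W=W_C/s_P\subset K(C)$. We obtain a $B$-equivariant linear injection $\mathcal W\to L(NP)\subset K(X)$, written $w\mapsto\tilde w$, with the following properties.

1. $\tilde1=1$, and the function $\varphi=s_Q/s_P$ on $C$ maps to a function with divisor $N(Q-P)$.
2. Functions with smaller pole order than $\varphi$ map to functions of pole order at most $N-t$.
3. At each $R\in\Omega\setminus\{P\}$, the function $\tilde w-w(R)$ vanishes to order at least $t$.

Take a polynomial relation among elements of $\mathcal W$ and evaluate it on their images. By property 3, the result has at least $st$ zeros. If the relation has degree at most $e_0-1$, the result has at most $(e_0-1)N<st$ poles. So *relations of degree at most $e_0-1$ transfer from $C$ to $X$.*

*The linear and unitary cases.* In the linear case $\varphi=y^2$, so $y\in\mathcal W$. The relation $\varphi=y^2$ transfers, because $e_0\ge3$.

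In the unitary case $\varphi=z^\mu$. Taking differences of $S$-conjugates shows that $y,z\in\mathcal W$; note that $p\ge5$ if $\mu=3$. The relations $\varphi=z^\mu$ and $z^q+z=y^{q+1}$ transfer, because $q+1\le e_0-1$.

In both cases we obtain an $S$-equivariant map $X\to C$. By property 1 it has degree $t$. The pullback of $u$ is a polynomial in $x$ of degree $t$ that vanishes to order at least $t$ at $0$. So it is a multiple of $x^t$.

*The Ree case.* We use Pedersen's functions $w_1,w_2,w_3,w_6,w_8$, of which
$$w_1=v^{\theta+1}-y^\theta,\qquad w_2=vy^\theta-z^\theta.$$
The space $\langle1,v,w_1,w_2,w_3,w_6,w_8\rangle$ is $B$-stable [ED, §7]. Also $\operatorname{div}(w_8)=(n/e_0)(Q-P)$; see [T1, §7.3]. So this space contains $\mathcal W$. It equals $\mathcal W$, because ${}^2G_2(q)$ has no nontrivial module of dimension less than $7$.

The functions $v,w_1,w_2$ generate $K(C)$, since $K(C)/K(v)$ is separable. Their defining relations are $\Phi_1=\Phi_2=0$, where
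$$\Phi_1=w_1^q-w_1-v^\theta u,\qquad\Phi_2=w_2^q-w_2-(v^{\theta+1}-w_1)u,\qquad u=v^q-v.$$
The group $S$ acts by
$$v\mapsto v+\alpha,\quad w_1\mapsto w_1+\alpha^\theta v+\alpha^{\theta+1}-\beta^\theta,\quad w_2\mapsto w_2+\alpha w_1+\beta^\theta v+\alpha\beta^\theta-\gamma^\theta.$$
As formal polynomials, $u$ and $\Phi_1$ are invariant, and $\Phi_2\mapsto\Phi_2+\alpha\Phi_1$. Let $\tilde u,\tilde\Phi_1,\tilde\Phi_2$ be their values at $\tilde v,\tilde w_1,\tilde w_2$. Their $T$-characters are those of $x^t$, $x^{t(1+\theta)}$ and $x^{t(2+\theta)}$.

Suppose that one of these three functions is $S$-invariant and has pole order at most $q(N-t)$. It is then a polynomial in $x$. By property 3, each of its exponents $i$ satisfies $t\le i\le(N-t)/q^2$, so
$$e_0\le ei\le q-1.$$
The characters give $ei\equiv e_0$, $\theta-1$ and $1\pmod{q-1}$, respectively. The first forces $i=t$, and the other two are impossible.

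We apply this three times, using property 2 and $N-t\ge tq(q+\theta+1)$.

- First, $\tilde u=x^t$ after scaling $x$. So $\tilde v$ has pole order $tq^2$.
- Then $\tilde v^\theta\tilde u$ has pole order $tq^2(q+\theta)$, so $\tilde\Phi_1=0$. Thus $K(v,w_1)$ embeds in $K(X)$, with pole orders multiplied by $t$.
- Hence $(\tilde v^{\theta+1}-\tilde w_1)\tilde u$ has pole order $tq^2(q+\theta+1)$, so $\tilde\Phi_2=0$.

This gives the required embedding. ∎

### Proof of Theorem 1

For a standard pair, $X/S$ is the $x$-line. Conversely, suppose $h=0$.

*Case 1: $S$ is noncyclic.* Use (F2), and put $\bar X=X/M$.

Suppose first that $G/M\ne{}^2G_2(3)$. Its socle has a simple action on $\bar X$, and Proposition 10 applies.

If $G/M={}^2G_2(3)$, then (3) gives $D=56/e$ on $\bar X$. Since $1\ne S'\le S_3$, we have $D\ge30$. So $e=1$ and $g(\bar X)=15<27=s$. In characteristic $3$, a zero $p$-rank curve with a $p$-group of order greater than its genus, whose automorphism group fixes no point, is $y^2=x^q-x$, a Hermitian curve or a Ree curve ([T2, Theorem 1.2]; see also [GK2]). So $\bar X$ is the Ree curve with $q=3$, acted on by its full group. In this case put $t=1$.

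In either case $X/S\to\bar X/S$ is a cyclic cover of degree $r$ between lines, branched at the two points below $\Omega$. Hence $K(X)=K(C)(x)$ with $x^d=u$ and $d=rt$.

We show that $d\mid d_C$. The quotient of $x$ by a suitable $G$-translate has divisor $n(Q-P)$. The deck group $C_d$ fixes $\Omega$ pointwise. It therefore multiplies this function by scalars, and evaluation at a third point of $\Omega$ shows that it fixes the function. So $d\mid n$, and $(n/d)(Q-P)$ is principal on $C$.

It now suffices to show that $Q-P$ has order exactly $n/d_C$ on $C$. Its order $k$ divides $n/d_C$: use the function $y$, $z$ or $w_8$, or the preceding argument when $C$ is the Ree curve with $q=3$. The linear case is trivial. On the Hermitian curve $k\ge q$, so $k=q+1$.

On the Ree curve every positive pole number at $P$ is at least $q^2$, because an $\mathbb F_q$-rational function maps the $q^3$ affine rational points to $\mathbb F_q$. Apply $\sigma-1$, with $1\ne\sigma\in Z$, to a function with divisor $k(Q-P)$. Since $3\nmid k$, the result has pole order $k-(q+\theta+1)>0$. So $k\ge q^2+q+\theta+1>n/(2d_C)$, as required.

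Thus $X=X_d$. The group $\langle G,A\rangle$ preserves $\Omega$, so by (F1) its Sylow $p$-subgroups have order $s$. The first jump of $S$ is $d$. By (F3), the tame part of the stabilizer of $P$ has order dividing $d(q-1)$, $d(q^2-1)$ or $d(q-1)$, according to the type. This order is already attained in $A$, so $G\le A$. Finally, $G$ contains all $n$ Sylow $p$-subgroups of $A$, so $A^\circ\le G$.

*Case 2: $s=p$.* We use Stichtenoth's theorem [St], as stated in [LM, Theorem 3.1] and [T1, §5]. A curve $y^p-y=f(x)$ of genus at least $2$, with an automorphism moving the point at infinity, is isomorphic to $y^p-y=x^d$ with $d\mid p+1$. If $d<p+1$, its full group is $A$.

If $d<p+1$, then $G$ contains two Sylow $p$-subgroups of $A$, and these generate $A^\circ$.

If $d=p+1$, then $X$ is Hermitian, and (1) gives $j_1=p+1$. So $S$ is the group of elations with centre $P$. For $Q\in\Omega\setminus\{P\}$, the elations at $P$ and $Q$ generate $\mathrm{SL}_2(p)$. Its central involution lies in $C_B(S)$ and fixes exactly the $p+1$ points of the chord $PQ$. The group $C_B(S)$ has only one involution, so $\Omega$ is a single chord. The stabilizer of this chord is the group $A$ of the linear model with $d=p+1$. Hence the pair is standard.

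*Case 3: $S$ is cyclic and $s\ge p^2$.* Put $k=D-1-sm$. By (5) and $m\le j_1(p-1)$, we have $k>0$ and $k\ge m-1$, with $k=m-1$ only if $s=p^2$. By (1) and (2),
$$k+s(m-1)=2g-2\ge nk\ge(s+1)k.$$
So $k=m-1$, $s=p^2$ and $n=p^2+1$.

Thus $G/M$ is doubly transitive, and a point stabilizer has a normal subgroup that is regular on the remaining points. By [HKS], $G/M$ has a normal subgroup that is sharply $2$-transitive, or is $\mathrm{PSL}_2$, $\mathrm{Sz}$, $\mathrm{PSU}_3$ or of Ree type in its usual action. The degree $p^2+1\equiv2\pmod4$ is not a prime power, and it leaves only $\mathrm{PSL}_2(p^2)$. That group has noncyclic Sylow $p$-subgroups, a contradiction. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

By Theorem 1, $h>0$. Part (a) is Proposition 4. Part (d) follows from (F2) and Proposition 5. If $G/M={}^2G_2(3)$, then $|G|=28sm\le112g$ by (1) and (4), which implies (c).

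In the other unitary and Ree cases, the socle of $G/M$ has a simple action on $\bar X=X/M$. Let $\bar m$ and $\bar h$ be its invariants. Put $H_0=\sqrt q/6$ in the unitary case and $H_0=q^{5/7}/16$ in the Ree case. We claim that
$$2h\ge r\bar mH_0.$$
The cover $X/S\to\bar X/S$ is cyclic of degree $r$ and is totally ramified at two points, so $h\ge r\bar h$. If $\bar h>0$, the claim follows from Proposition 9.

If $\bar h=0$, this cover has a further branch point. So $X\to\bar X$ is branched along a whole orbit of the socle outside $\Omega$. By Proposition 9, the stabilizers on that orbit have order at most $e_0$. This gives at least $n\bar m/e_0$ further branch points on $\bar X/S$, each contributing at least $r/2$ to the different. Hence $2h\ge r\bar m(q+1)/2$, and the claim follows.

Now use $g\ge sh$. In unitary type we get $38g\ge rq^{11/2}$, while $|G|\le rq^8$. In Ree type we get $34g\ge rq^{33/7}$, while $|G|\le rq^7$. This proves (b) and (c). ∎

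### Proof of Theorem 3

Let $(X,G)$ be nonstandard.

(i) The bounds (a)–(c) are less than $10^6g^{3/2}$. In case (d), put $l=\log_2|G|$. Then
$$|G|^2/g^3\le864^3\,l^6/2^l<864^3\cdot1050<10^{12}.$$

(ii) For $g\ge10^{101}$, each of (b), (c) and (d) implies $|G|<4\sqrt2\,g^{3/2}$. The decisive comparison is $(34^{49/33}/(4\sqrt2))^{66}<10^{101}$. Together with (a), this proves (ii).

(iii) Suppose $S$ is cyclic and $g\ge10^6$. Then (a) or (d) gives $|G|\le2g^2$.

Suppose $S$ is noncyclic. In linear type $g\ge q\ge9$, and (a) gives $|G|\le2g^2$. In the other types $1\ne S'\le S_3$, so $D\ge s+3$ and $g\ge sh+2$. If $h\ge2$, then
$$|G|\le4hs(s+1)\le2(sh+2)^2\le2g^2.$$
If $h=1$, then $m\le4$. This forces $G/M={}^2G_2(3)$ and $r\le2$. For $r=1$ we have $g\ge29$ and $|G|=1512<2g^2$. For $r=2$, (F3) shows that $j_1$ is even. Then $D\ge52$, $g\ge40$ and $|G|=3024<2g^2$.

*Exactness of the threshold.* The curve $y^2=x^{q^2}-x$ has $p$-rank zero and genus $(q^2-1)/2$. The preimage $G$ of $\mathrm{PGL}_2(q)$ fixes no point and has order
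$$2q(q^2-1)=4g\sqrt{2g+1}.$$
Its Sylow quotient is $y^2=v^q+v$, which has positive genus. So the pair is nonstandard. By Proposition 4 and the proof of (ii), there are no other cases of equality with $g\ge g_0$.

*Curves outside the list.* Choose a prime $\ell>3$ dividing $p^2-p+1$. One exists because this number is odd, at least $7$, and not divisible by $9$. Let $q=p^f$ with $f\equiv1\pmod6$, so that $\ell\mid q^2-q+1$. Consider
$$X:\quad w^\ell=v\,(v^{q-1}-1)^{q+1},\qquad v=z^q+z.$$
The unitary curve $X_\ell$ covers $X$ by $w=x^{q+1}$. So $X$ has $p$-rank zero.

As a cover of the $z$-line, $X$ is branched along $\mathbb P^1(\mathbb F_{q^2})$. Hence $2g=(\ell-1)(q^2-1)$. The Kummer exponent is $1$ modulo $\ell$ on the subline $\{v=0\}\cup\{\infty\}$. At the other $q^2-q$ branch points it is $q+1\not\equiv0,1\pmod\ell$.

For large $q$, the Castelnuovo–Severi inequality shows that this map of degree $\ell$ to a line is unique. So $\operatorname{Aut}(X)/C_\ell$ is the stabilizer $\mathrm{PGL}_2(q)$ of the subline. Thus $\operatorname{Aut}(X)$ fixes no point and has order $\ell q(q^2-1)\ge c_pg^{3/2}$.

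The Sylow quotient of $X$ is the curve $w^\ell=v(v^{q-1}-1)^{q+1}$, which has positive genus. The quotient of any $X_d$ by a Sylow $p$-subgroup of its full group is rational. So $X$ is none of the curves $X_d$. ∎
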